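\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\mdfdefinestyle{MyFrame}{linecolor=black,outerlinewidth=1pt,roundcorner=5pt,
innertopmargin=\baselineskip,innerbottommargin=\baselineskip}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nu}{{\rm Nu}}
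\newcommand{\Ra}{{\rm Ra}}
\newcommand{\Pra}{{\rm Pr}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle_\tau}
\newcommand{\Cy}{\mathcal{C}_y}
\newcommand{\ovr}{\overline{\varrho}}

\begin{document}

\title{Heat transport in compressible convection:\\
Howard's bound for the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a layer of a compressible, viscous, heat conducting fluid heated from below, and bound the
Nusselt number of every global weak solution of the full Navier--Stokes--Fourier system. For fluids
with a finite packing density we obtain Howard's law $\Nu \lesssim 1+\Ra^{1/2}$. The bound does not
depend on the initial state or on the aspect ratio. If the radiation pressure is small and the Prandtl
number is bounded below, it is also uniform in the low Mach number scaling. For gases with unrestricted
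density that obey the Third law of thermodynamics at an algebraic rate, we obtain exponents between
$1/2$ and $3/4$. The bounds at fixed compressibility extend to rotating magnetoconvection.
\end{abstract}

\section{Introduction}
\label{i}

A central question in the theory of convection is how much heat a turbulent layer can carry. For the
Boussinesq approximation, Howard \cite{How} showed that the Nusselt number grows at most like the square
root of the Rayleigh number. Convection in stars and planets is compressible, and the Boussinesq
approximation does not describe it. Our aim is to prove a bound of Howard's type for the complete
equations.

The fluid fills the horizontally periodic layer
\[
\Omega=\mathbb{T}^2\times(0,1),\qquad \mathbb{T}^2=(\mathbb{R}/L\mathbb{Z})^2,\quad L\geq 1.
\]
Its density $\vr$, absolute temperature $\vt$ and velocity $\vu$ solve the
\emph{Navier--Stokes--Fourier system}:

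\begin{mdframed}[style=MyFrame]
{\bf Equation of continuity:}
\begin{equation}\label{i1}
\partial_t\vr+\Div(\vr\vu)=0.
\end{equation}
{\bf Momentum equation:}
\begin{equation}\label{i2}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr,\vt)=\Div\mathbb{S}-g\vr\mathbf{e}_3.
\end{equation}
{\bf Entropy balance:}
\begin{equation}\label{i3}
\partial_t(\vr s(\vr,\vt))+\Div\Big(\vr s(\vr,\vt)\vu+\frac{\vq}{\vt}\Big)=\sigma,\qquad
\sigma=\frac1\vt\Big(\mathbb{S}:\Grad\vu-\frac{\vq\cdot\Grad\vt}{\vt}\Big).
\end{equation}
{\bf Boundary conditions:}
\begin{equation}\label{i4}
\vu|_{\partial\Omega}=0,\qquad \vt|_{x_3=0}=1,\qquad \vt|_{x_3=1}=1-\ep.
\end{equation}
\end{mdframed}

The stress and the heat flux are given by the laws of Newton and Fourier,
\begin{equation}\label{i5}
\mathbb{S}=\nu\Big[\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb{I}\Big)
+\eta(\vt)\Div\vu\,\mathbb{I}\Big],\qquad \vq=-k\,\kappa(\vt)\Grad\vt .
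\end{equation}
The units are the depth of the layer, the temperature of the lower plate, and a velocity of the order of
the speed of sound. The functions $\mu,\eta,\kappa$ are fixed. The control parameters are the
diffusivities $\nu,k>0$, the gravity $g\geq0$, and the temperature contrast $\ep\in(0,\ep_*]$, where
$\ep_*<1$ is fixed. Up to material constants, the Rayleigh and Prandtl numbers are
\[
\Ra=\frac{g\ep}{\nu k},\qquad \Pra=\frac{\nu}{k}.
\]
The mean density $M=L^{-2}\int_\Omega\vr\dx$ is conserved.

\subsection{The Nusselt number}

We write
\[
\av{F}=\frac{1}{\tau L^2}\int_0^\tau\!\!\int_\Omega F\dx\dt .
\]
A weak solution need not have an integrable energy flux. We therefore measure the transport by the
vertical flux of entropy,
\[
j=\vr s\,u_3+\frac{q_3}{\vt}.
\]
The mean of its conductive part is determined by the boundary conditions,
\begin{equation}\label{i6}
\av{\frac{q_3}{\vt}}=J_0\equiv k\int_{1-\ep}^1\frac{\kappa(z)}{z}\,{\rm d}z ,
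\end{equation}
and we set
\begin{equation}\label{i7}
\Nu=\limsup_{\tau\to\infty}\frac{\av{j}}{J_0}=1+\limsup_{\tau\to\infty}\frac{\av{\vr s\,u_3}}{J_0}.
\end{equation}
For classical solutions, the usual Nusselt number is the mean heat flux through the lower plate divided
by its value for pure conduction. We check in Section \ref{CN} that it does not exceed $\Nu/(1-\ep)$.
Hence our bounds apply to it as well.

\subsection{Known results}

Howard's bound was derived for weak solutions of the Boussinesq system by Doering and Constantin
\cite{DC}. Their background method descends from Hopf's extension of boundary data \cite{Hopf}. Seis
\cite{Seis} gave a proof based on the flux through a thin layer next to a plate. Improvements at large
Prandtl number can be found in Choffrut, Nobili, and Otto \cite{CNO} and the references therein. The
closest result involving compressibility is due to Alboussi\`ere, Ricard, and Labrosse \cite{ARL}. Using
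the entropy balance and a background profile, they obtained the exponent $1/2$ for the anelastic liquid
approximation. In that model sound waves are absent and the density in the continuity equation is a
given function of height.

For the complete system, global weak solutions with prescribed boundary temperature were constructed by
Chaudhuri and Feireisl \cite{ChF}, see also \cite{FN}. Feireisl and \'Swierczewska-Gwiazda \cite{FS}
proved that the Rayleigh--B\'enard problem has a bounded absorbing set and an attractor; its statistical
properties are studied in \cite{FLSY}. B\v rezina and Feireisl \cite{BF} obtained an absorbing set for
magnetohydrodynamics. The size of the absorbing set is not quantified in terms of $\nu$ and $k$ in
\cite{BF,FS}. As far as we know, no bound on the Nusselt number by a power of the Rayleigh number has
been available for the system \eqref{i1}--\eqref{i4}.

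\subsection{Results and method}

We treat two classes of fluids, specified in Section \ref{w}. In class (A) the density stays below a
packing value, as it does in the presence of a hard--sphere pressure. In class (B) the density is
unrestricted, and the entropy decays like $(\vr/\vt^{3/2})^{-\alpha}$ in the degenerate regime, with
$2/3\leq\alpha\leq1$. Setting $\alpha=1$ in class (A), we first prove
\begin{equation}\label{i8}
\Nu\lesssim 1+(\nu k)^{-\frac1{2\alpha}} .
\end{equation}
For fixed $g,\ep>0$ this is $\Nu\lesssim1+\Ra^{1/(2\alpha)}$, uniformly in the Prandtl number.

The bound \eqref{i8} degenerates in the low Mach number scaling, in which $\ep,g,\nu,k$ tend to zero at the
same rate. Our second result removes this defect in class (A):
\begin{equation}\label{i9}
\Nu\lesssim 1+\frac{\ep+g+a}{\sqrt{\nu k}}+\frac{\ep}{\nu},
\end{equation}
where $a$ is the radiation constant. If $g\approx\ep$, $a\lesssim\ep$ and $\Pra\gtrsim1$, then \eqref{i9}
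reads $\Nu\lesssim1+\Ra^{1/2}$, with one constant for weakly and strongly compressible layers alike.

The starting point is the key device of \cite{BF}. There, the boundary magnetic field enters the ballistic
energy inequality through an extension concentrated near the boundary, whose width is chosen so that the
dissipation absorbs the driving term. The temperature is extended harmonically in \cite{BF}. We apply the
thin extension to the temperature instead, and tie its width to the diffusivities. This gives \eqref{i8}.

A further idea is needed for \eqref{i9}. In the Boussinesq system the transported quantity is constant on
the plate, so its flux is quadratic in the gradients. The entropy of a compressible fluid is not constant
on the plate, because the density satisfies no boundary condition. We show that the flux carried by
density fluctuations is nevertheless quadratic. We apply Bogovskii's operator in cells as small as the
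boundary layer, and find that the density is close to its cell average. The contribution of the cell
average turns out to be an exact time derivative.

\subsection{Organization of the paper}

Section \ref{w} contains the constitutive hypotheses and the definition of weak solutions. The bound
\eqref{i8} is proved in Section \ref{F}, and the bound \eqref{i9} in Section \ref{U}. Section \ref{C}
collects consequences, the extension to magnetoconvection, and the cases left open.

\section{Main hypotheses, weak solutions}
\label{w}

\subsection{Equation of state}

The pressure, the internal energy and the entropy consist of a gas part and a radiation part,
\begin{equation}\label{w1}
p=p_G+\frac a3\vt^4,\qquad e=e_G+\frac{a}{\vr}\vt^4,\qquad s=s_G+\frac{4a}{3\vr}\vt^3,\qquad 0\leq a\leq1 .
\end{equation}
The functions $p_G,e_G,s_G$ are of class $C^1$ on $(0,\vr_*)\times(0,\infty)$, where
$\vr_*\in(0,\infty]$. We suppose that $p_G$, $\vr e_G$, $\vr s_G$ extend continuously by zero to $\vr=0$.
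We also assume Gibbs' relation and thermodynamic stability,
\begin{equation}\label{w2}
\vt Ds_G=De_G+p_GD\Big(\frac1\vr\Big),\qquad \partial_\vr p_G>0,\qquad \partial_\vt e_G>0 .
\end{equation}
In particular, $\vt\,\partial_\vt s_G=\partial_\vt e_G$ and $\vr^2\partial_\vr s_G=-\partial_\vt p_G$.
Finally, one of the following conditions holds, with a constant $c>0$.

\begin{mdframed}[style=MyFrame]
{\bf (A) Finite packing density.} We have $\vr_*<\infty$,
\begin{equation}\label{wA}
|\partial_\vt p_G|\leq c\vr,\qquad \partial_\vt e_G\leq c,\qquad \partial_\vr p_G(\vr,1)\geq\frac1c,
\end{equation}
and the function $\Pi(\vr)\equiv\partial_\vt p_G(\vr,1)$ is Lipschitz on $(0,\vr_*)$.

\medskip\noindent
{\bf (B) Third law with an algebraic rate.} We have $\vr_*=\infty$ and
\begin{equation}\label{wB}
0\leq\vr s_G(\vr,\vt)\leq c\,\vr^{1-\alpha}\vt^{\frac{3\alpha}{2}}\quad\mbox{for some }\ \alpha\in\Big[\frac23,1\Big].
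\end{equation}
\end{mdframed}

The basic example of (A) is the perfect gas with a hard--sphere correction,
\[
p_G=\vr\vt+p_{HS}(\vr),\qquad s_G=c_v\log\vt-\log\vr .
\]
Here $p_{HS}\in C^1[0,\vr_*)$ is non--decreasing, $p_{HS}(0)=0$, and $p_{HS}\to\infty$ as $\vr\to\vr_*$.
Singular pressures were used in the present weak framework by Feireisl and Kwon \cite{FK1,FK2}.

The monoatomic gases of \cite{BF,FN} have the form
\[
p_G=\frac23\vr e_G=\vt^{\frac52}P(Z),\qquad s_G=\mathcal{S}(Z),\qquad Z=\frac{\vr}{\vt^{3/2}} .
\]
For them, (B) means $0\leq\mathcal{S}(Z)\leq cZ^{-\alpha}$. The ideal Fermi gas has $\alpha=2/3$. An example
with $\alpha=1$ is the gas that obeys Boyle's law up to the onset of degeneracy:
\[
P(Z)=Z,\ \ \mathcal{S}(Z)=1-\log Z\ \ \mbox{for }Z\leq1;\qquad
P(Z)=\tfrac35Z^{\frac53}+\tfrac25,\ \ \mathcal{S}(Z)=Z^{-1}\ \ \mbox{for }Z>1.
\]
Both gases fall into class (A) once $p_{HS}$ is added to the pressure.

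We record a standard consequence of \eqref{w2}. For fixed $\tvt>0$, the function $\vr(e-\tvt s)(\vr,\vt)$ is
minimal in $\vt$ at $\vt=\tvt$, and its minimum is convex in $\vr$. Hence
\begin{equation}\label{w3}
\vr e-\tvt\vr s\geq-C(1+\vr),
\end{equation}
with one constant $C$ for all $\tvt$ in a compact subset of $(0,\infty)$.

\subsection{Transport coefficients}

The functions $\mu,\eta,\kappa$ are continuous on $[0,\infty)$ and satisfy
\begin{equation}\label{w4}
\mu(\vt)\approx1+\vt,\qquad 0\leq\eta(\vt)\lesssim1+\vt,\qquad \kappa(\vt)\approx1+\vt^\beta,\quad\beta\geq6 .
\end{equation}
This includes the range $\beta>6$ used in \cite{BF,FS}. We measure the deviation of the temperature from its
value on the lower plate by
\[
\Theta=\Theta(\vt)=\int_1^\vt\frac{\sqrt{1+z^\beta}}{z}\,{\rm d}z .
\]
Then $|\Theta|\approx|\log\vt|+|\vt^{\beta/2}-1|$. Consequently,
\begin{equation}\label{w5}
|\log\vt|+|\vt-1|+|\vt^3-1|\lesssim|\Theta|,\qquad |\vt^4-1|\lesssim|\Theta|+\Theta^2,\qquad
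\vt^6\lesssim1+\Theta^2 .
\end{equation}

Throughout, $A\lesssim B$ means $A\leq CB$, where $C$ depends only on $p_G,e_G,s_G,\mu,\eta,\kappa,\ep_*$, and
in case (B) also on $M$. \emph{The constant never depends on $\nu,k,g,\ep,a,L$, on the width $\delta$ of the
boundary layer, or on the solution.} We write $A\approx B$ if $A\lesssim B\lesssim A$. The symbols $O(\cdot)$
and $o(\cdot)$ refer to the limit $\tau\to\infty$ with everything else fixed.

\subsection{Weak solutions}

We use the formulation of \cite{ChF,FN} in its time integrated form. We write $[F]_0^\tau=F(\tau)-F(0)$. The
values at $t=0$ are given by initial data of finite mass, energy and entropy.

\begin{mdframed}[style=MyFrame]
\begin{Definition}\label{D1}{\bf (Global weak solution)}

A triple $(\vr,\vt,\vu)$ is a \emph{global weak solution} of \eqref{i1}--\eqref{i4} if the following holds
for a.a.\ $\tau>0$.
\begin{itemize}
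\item {\bf Regularity.} We have $0\leq\vr<\vr_*$ and $\vt>0$ a.a.,
\[
\vu\in L^2(0,\tau;W^{1,2}_0(\Omega;\mathbb{R}^3)),\qquad \Theta(\vt)\in L^2(0,\tau;W^{1,2}(\Omega)),
\]
and $\vt$ satisfies \eqref{i4}. Moreover, $\vr,\vr\vu\in C_{\rm weak}([0,\tau];L^1)$,
$\ \vr|\vu|^2,\vr e,\vr s\in L^\infty(0,\tau;L^1)$, and $p,\vr s\vu\in L^1((0,\tau)\times\Omega)$.

\item {\bf Equation of continuity.}
\begin{equation}\label{w6}
\Big[\int_\Omega b(\vr)\varphi\dx\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big(b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)
+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi\Big)\dx\dt
\end{equation}
for $\varphi\in C^1([0,\tau]\times\overline\Omega)$. Here $b(\vr)=\vr$, or $b\in C^1[0,\infty)$ and $b'$ has
compact support.

\item {\bf Momentum equation.}
\begin{equation}\label{w7}
\Big[\int_\Omega\vr\vu\cdot\bfphi\dx\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big(\vr\vu\cdot\partial_t\bfphi
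+(\vr\vu\otimes\vu-\mathbb{S}):\Grad\bfphi+p\,\Div\bfphi-g\vr\varphi_3\Big)\dx\dt
\end{equation}
for $\bfphi\in C^1_c([0,\tau]\times\Omega;\mathbb{R}^3)$.

\item {\bf Entropy inequality.} The balance \eqref{i3} holds in the sense of distributions with ``$\geq$'' in
place of ``$=$''.

\item {\bf Ballistic energy inequality.}
\begin{align}
\Big[\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e-\tvt\vr s\Big)\dx\Big]_0^\tau&+\int_0^\tau\!\!\int_\Omega\tvt\sigma\dx\dt\nonumber\\
&\leq-\int_0^\tau\!\!\int_\Omega\Big(\Big(\vr s\vu+\frac{\vq}{\vt}\Big)\cdot\Grad\tvt+g\vr u_3\Big)\dx\dt
\label{w8}
\end{align}
for any positive $\tvt\in C^1(\overline\Omega)$ that has the boundary values \eqref{i4}.
\end{itemize}
\end{Definition}
\end{mdframed}

Global classical solutions are weak solutions in this sense. For the existence of weak solutions for
monoatomic gases with $a>0$, $\beta>6$, we refer to \cite{ChF,FN,FS}. Our estimates hold for any weak
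solution, however it was obtained, and no existence theorem is used in the proofs.

\section{Heat transport at fixed compressibility}
\label{F}

Our first result concerns both classes of fluids.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}\label{T1}{\bf [Bound at fixed compressibility]}

Let \eqref{w1}, \eqref{w2}, \eqref{w4} hold, together with {\rm (A)} or {\rm (B)}. In case {\rm (A)} put
$\alpha=1$. Set
\[
N_1=1+(\nu k)^{-\frac1{2\alpha}} .
\]
Then every global weak solution satisfies
\begin{equation}\label{F1}
\Nu\lesssim N_1,\qquad \limsup_{\tau\to\infty}\av{\nu|\Grad\vu|^2+k|\Grad\Theta|^2}\lesssim\ep^2kN_1 .
\end{equation}
\end{Theorem}
\end{mdframed}

The proof occupies the rest of this section. We abbreviate
\[
U^2=\av{|\Grad\vu|^2},\qquad W^2=\av{|\Grad\Theta|^2},\qquad \Sigma=\nu U^2+kW^2 .
\]
These quantities are finite for each $\tau$, and $UW\leq\Sigma/\sqrt{\nu k}$.

\subsection{Extension of the boundary temperature}

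For $0<\delta\leq1/2$, let $\Omega_\delta=\mathbb{T}^2\times(0,\delta)$ and
\begin{equation}\label{F2}
\chi(x_3)=\Big(1-\frac{x_3}{\delta}\Big)_+^2,\qquad w=-\chi',\qquad J_\delta=\av{wj} .
\end{equation}
We have $0\leq w\leq2/\delta$ and $\av{w}=1$, and $w$ vanishes outside $\Omega_\delta$. Thus $J_\delta$ is the
mean entropy flux in the layer adjacent to the hot plate. Since $\vu$ and $\Theta$ vanish on that plate,
Poincar\'e's inequality gives
\begin{equation}\label{F3}
\av{1_{\Omega_\delta}|\vu|^2}\leq\delta^2U^2,\qquad \av{1_{\Omega_\delta}\Theta^2}\leq\delta^2W^2 .
\end{equation}

We use two extensions of the boundary temperature,
\begin{equation}\label{F4}
\tvt_\lambda=1-\ep+(\ep+\lambda)\chi(x_3)-\lambda(1-x_3),\qquad \lambda=0\ \mbox{ or }\ \lambda=\lambda_*\equiv\frac{1-\ep_*}{2}.
\end{equation}
Both belong to $C^1(\overline\Omega)$, have the boundary values \eqref{i4}, and satisfy
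$\lambda_*\leq\tvt_\lambda\leq2$. In addition, $\tvt_0\leq1$.

\subsection{Ballistic energy inequality}

By \eqref{w3}, we may fix $C$ so that
\begin{equation}\label{F5}
\mathcal{F}(\tau)\equiv\frac1{L^2}\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e-\tvt_0\vr s+C(1+\vr)\Big)(\tau,\cdot)\dx
\geq\frac1{2L^2}\int_\Omega\vr|\vu|^2(\tau,\cdot)\dx .
\end{equation}

\begin{Lemma}\label{L1}
There is $c_0\approx1$ such that, for $0<\delta\leq1/2$ and a.a.\ $\tau$,
\begin{align}
\frac{\mathcal{F}(\tau)}{\tau}+c_0\Sigma&\leq\ep J_\delta+O(1/\tau),\label{F6}\\
\av{j}&\leq\Big(1+\frac{\ep}{\lambda_*}\Big)J_\delta+O(1/\tau).\label{F7}
\end{align}
\end{Lemma}

\begin{proof}
Integration by parts gives, for $\vu\in W^{1,2}_0(\Omega;\mathbb{R}^3)$,
\[
\int_\Omega\Big|\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb{I}\Big|^2\dx
=\int_\Omega\Big(2|\Grad\vu|^2+\frac23|\Div\vu|^2\Big)\dx .
\]
Since $\mu(\vt)/\vt\gtrsim1$ and $\kappa(\vt)|\Grad\vt|^2/\vt^2\approx|\Grad\Theta|^2$, it follows that
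$\av{\tvt_\lambda\sigma}\geq c_0\Sigma$. Next, \eqref{w6} with $b(\vr)=\vr$, $\varphi=x_3$ shows that
$|\av{g\vr u_3}|\leq gM/\tau$. Finally,
\[
-\av{\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\Grad\tvt_\lambda}=(\ep+\lambda)J_\delta-\lambda\av{j}.
\]
Hence \eqref{w8} with $\lambda=0$ yields \eqref{F6}. For $\lambda=\lambda_*$, the left--hand side of \eqref{w8} is
bounded below uniformly in $\tau$, by \eqref{w3} and conservation of mass. This yields \eqref{F7}.
\end{proof}

Inequality \eqref{F6} is a weak form of the Carnot type bound on dissipation of Hewitt, McKenzie, and Weiss
\cite{HMW}. It remains to estimate $J_\delta$ in terms of $\Sigma$.

\subsection{Estimates of the flux in the boundary layer}

\subsubsection{The conductive flux}

Let $\mathcal{K}(\vt)=\int_1^\vt\kappa(z)z^{-1}{\rm d}z$, so that $q_3/\vt=-k\,\partial_{x_3}\mathcal{K}(\vt)$. As
$|\Grad\mathcal{K}(\vt)|\lesssim(1+|\Theta|)|\Grad\Theta|$, the function $\mathcal{K}(\vt)$ belongs to
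$L^1(0,\tau;W^{1,1}(\Omega))$. It vanishes for $x_3=0$. Moreover, $w(\delta)=0$ and $w'=-2/\delta^2$ in
$(0,\delta)$. Integrating by parts, we get
\[
\av{w\frac{q_3}{\vt}}=-\frac{2k}{\delta^2}\av{1_{\Omega_\delta}\mathcal{K}(\vt)} .
\]
The set $\{\vt>1\}$ contributes with a negative sign. This is the reason for placing a convex profile at the
hot plate. On the set $\{\vt\leq1\}$ we have $|\mathcal{K}(\vt)|\lesssim|\Theta|$. Therefore, by \eqref{F3},
\begin{equation}\label{F8}
\av{w\frac{q_3}{\vt}}\lesssim\frac{k}{\delta^2}\av{1_{\Omega_\delta}|\Theta|}\leq k\delta^{-\frac12}W
\leq\Big(\frac{k\Sigma}{\delta}\Big)^{\frac12}.
\end{equation}

\subsubsection{The convective flux}

We claim that
\begin{equation}\label{F9}
\av{w(\vr s)^2}\lesssim\delta^{2\alpha-2}\big(1+\delta W^2\big).
\end{equation}

In case (A), relations \eqref{w2}, \eqref{wA} give $|\partial_\vr s_G(\vr,1)|\leq c/\vr$ and
$0<\partial_\vt s_G\leq c/\vt$. Consequently, by \eqref{w5},
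\begin{equation}\label{F10}
\vr s(\vr,\vt)=b(\vr)+\frac{4a}{3}+R,\qquad b(\vr)\equiv\vr s_G(\vr,1),\qquad |b(\vr)|\lesssim1,\qquad |R|\lesssim|\Theta| .
\end{equation}
Thus \eqref{F9} with $\alpha=1$ follows from \eqref{F3}.

In case (B), we have $(\vr s)^2\lesssim\vr^{2-2\alpha}\vt^{3\alpha}+\vt^6$. Conservation of mass gives
$\av{w\vr}\leq2M/\delta$. Since $\alpha\geq2/3$, we have $3\alpha/(2\alpha-1)\leq6$. H\"older's inequality and
\eqref{w5} therefore yield
\[
\av{w\vr^{2-2\alpha}\vt^{3\alpha}}\leq\av{w\vr}^{2-2\alpha}\av{w\vt^{\frac{3\alpha}{2\alpha-1}}}^{2\alpha-1}
\lesssim\delta^{2\alpha-2}\big(1+\av{w\Theta^2}\big).
\]
Likewise $\av{w\vt^6}\lesssim1+\av{w\Theta^2}$, and \eqref{F9} follows again from \eqref{F3}.

Combining \eqref{F9} with $\av{w|\vu|^2}\leq2\delta U^2$, we obtain
\begin{equation}\label{F11}
|\av{w\vr s\,u_3}|\lesssim\delta^{\alpha-\frac12}U+\delta^\alpha UW
\leq\frac{\delta^\alpha}{\sqrt{\nu k}}\left(\Big(\frac{k\Sigma}{\delta}\Big)^{\frac12}+\Sigma\right).
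\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Take $\delta=\gamma/N_1$, where $\gamma\in(0,1/2]$ is to be fixed. Then $\delta^\alpha\leq\gamma^\alpha\sqrt{\nu k}$,
and \eqref{F8}, \eqref{F11} give
\begin{equation}\label{F12}
J_\delta\leq C_1\Big(\frac{k\Sigma}{\delta}\Big)^{\frac12}+C_1\gamma^\alpha\Sigma ,
\end{equation}
with $C_1\lesssim1$ independent of $\gamma$. Fix $\gamma\approx1$ so that $C_1\gamma^\alpha\leq c_0/2$. We insert
\eqref{F12} in \eqref{F6} and use $\ep<1$ together with Young's inequality. The result is
\begin{equation}\label{F13}
\frac{\mathcal{F}(\tau)}{\tau}+\Sigma\lesssim\frac{\ep^2k}{\delta}+O(1/\tau).
\end{equation}
Going back to \eqref{F12}, we find $J_\delta\lesssim\ep k/\delta+o(1)$. Since $J_0\approx\ep k$, inequality
\eqref{F7} now gives $\Nu\lesssim1/\delta$. The restriction to a.a.\ $\tau$ is immaterial, as the averages are
continuous in $\tau$. Theorem \ref{T1} is proved. \qed

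\medskip
For later use, we note that \eqref{F5} and \eqref{F13} imply, for a.a.\ $\tau$,
\begin{equation}\label{F14}
U+W=O(1),\qquad \mathcal{F}(\tau)=O(\tau),\qquad \int_\Omega\vr|\vu|^2(\tau,\cdot)\dx=O(\tau).
\end{equation}

\section{Heat transport uniformly in the Mach number}
\label{U}

We now state the main result.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}\label{T2}{\bf [Howard's bound, uniformly in the Mach number]}

Let \eqref{w1}, \eqref{w2}, \eqref{w4}, and {\rm (A)} hold. Set
\[
N_2=1+\frac{\ep+g+a}{\sqrt{\nu k}}+\frac{\ep}{\nu}.
\]
Then every global weak solution satisfies
\begin{equation}\label{U1}
\Nu\lesssim N_2,\qquad \limsup_{\tau\to\infty}\av{\nu|\Grad\vu|^2+k|\Grad\Theta|^2}\lesssim\ep^2kN_2 .
\end{equation}
In particular, if $g\approx\ep$ and $a\lesssim\ep$, then
\begin{equation}\label{U2}
\Nu\lesssim1+\big(1+\Pra^{-\frac12}\big)\Ra^{\frac12}.
\end{equation}
\end{Theorem}
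\end{mdframed}

In the decomposition \eqref{F10}, the flux of $R$ is quadratic in $(U,W)$, and the flux of the constant carries
the factor $a$. The task is to improve the linear estimate $|\av{wb(\vr)u_3}|\lesssim\delta^{1/2}U$.

\subsection{Cells in the boundary layer}

For $y\in\mathbb{T}^2$ and $x_h=(x_1,x_2)$, define
\[
\Cy=\{|x_h-y|<\delta\}\times(0,\delta),\qquad
\omega_y(x)=\Big(1-\frac{|x_h-y|^2}{\delta^2}\Big)_+^2\chi(x_3).
\]
As $2\delta\leq L$, the cylinder $\Cy$ does not overlap itself. The weight $\omega_y\in C^1(\overline\Omega)$
vanishes in $\Omega\setminus\Cy$, and
\begin{equation}\label{U3}
0\leq\omega_y\leq1,\qquad |\Grad\omega_y|\lesssim\frac{\sqrt{\omega_y}}{\delta},\qquad
\int_\Omega\omega_y\dx\approx\delta^3 .
\end{equation}
Integration with respect to $y$ recovers the whole layer:
\begin{equation}\label{U4}
\int_{\mathbb{T}^2}\omega_y\,{\rm d}y=\frac\pi3\delta^2\chi,\qquad
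\int_{\mathbb{T}^2}1_{\Cy}\,{\rm d}y=\pi\delta^2\,1_{\Omega_\delta}.
\end{equation}
We introduce the cell average of the density and the fluctuation around it,
\[
\ovr_y(t)=\frac{\int_\Omega\omega_y\vr(t,\cdot)\dx}{\int_\Omega\omega_y\dx},\qquad
X_y(t)=\int_\Omega\omega_y\big(\vr(t,\cdot)-\ovr_y(t)\big)^2\dx .
\]
Note that $0\leq\ovr_y<\vr_*$ for a.a.\ $t$, and $X_y\lesssim\delta^3$.

When $y$ is fixed, we drop it from $\omega_y$, $\ovr_y$, $X_y$, and we write $\|\cdot\|_q$ for the norm in
$L^q(\Cy)$. By scaling, any $v\in W^{1,2}(\Cy)$ that vanishes on the base of the cylinder satisfies
\begin{equation}\label{U5}
\|v\|_2\lesssim\delta\|\Grad v\|_2,\qquad \|v\|_4\lesssim\delta^{\frac14}\|\Grad v\|_2 .
\end{equation}
This applies to $\vu$ and to $\Theta$.

\subsection{Pressure estimates}

We use Bogovskii's operator $\mathcal{B}$ on $\Cy$, see \cite[Chapter III]{Galdi} and \cite{GHH}. It is linear
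and has the following properties.
\begin{itemize}
\item If $1<q<\infty$ and $f\in L^q(\Cy)$ has zero mean, then $\mathcal{B}[f]\in W^{1,q}_0(\Cy;\mathbb{R}^3)$,
\begin{equation}\label{U6}
\Div\mathcal{B}[f]=f,\qquad \|\Grad\mathcal{B}[f]\|_q\leq C(q)\|f\|_q .
\end{equation}
\item If $\mathbf{h},\Div\mathbf{h}\in L^2(\Cy)$ and $\mathbf{h}\cdot\mathbf{n}=0$ on $\partial\Cy$, then
$\|\mathcal{B}[\Div\mathbf{h}]\|_2\leq C\|\mathbf{h}\|_2$.
\end{itemize}
Both inequalities are invariant under dilations and translations, so the constants do not depend on $\delta$ or
$y$. Given $f\in L^2(\Cy)$ of zero mean, we can take for $\mathbf{h}$ the gradient of the solution of the Neumann
problem with right--hand side $f$. The second property then reads
\begin{equation}\label{U7}
\|\mathcal{B}[f]\|_2\lesssim\sup\Big\{\int_{\Cy}f\psi\dx\ \Big|\ \psi\in W^{1,2}(\Cy),\ \|\Grad\psi\|_2\leq1\Big\}.
\end{equation}
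Testing the momentum equation with $\mathcal{B}$ is the standard route to pressure estimates, cf.\
\cite{BF,FS}. Here we use it in a single cell and keep the lower bound on $\partial_\vr p$.

\begin{Lemma}\label{L2}
Under the hypotheses of Theorem \ref{T2}, for $0<\delta\leq1/2$ and a.a.\ $\tau$,
\begin{equation}\label{U8}
\int_0^\tau X_y\dt\lesssim\int_0^\tau\!\!\int_{\Cy}\Big((\delta^2+\nu^2)|\Grad\vu|^2+\delta^2|\Grad\Theta|^2+g^2\delta^2\Big)\dx\dt+O(\sqrt\tau),
\end{equation}
uniformly for $y\in\mathbb{T}^2$.
\end{Lemma}

\begin{proof}
{\bf Step 1: The test function.}
Put $f=\omega(\vr-\ovr)$. It has zero mean, $|f|\leq\vr_*$, and $\|f\|_2^2\leq X$. Let $\bfphi=\mathcal{B}[f]$,
extended by zero outside $\Cy$. By \eqref{U6} and Poincar\'e's inequality,
\begin{equation}\label{U9}
\|\Grad\bfphi\|_2\lesssim X^{\frac12}\lesssim\delta^{\frac32},\qquad \|\Grad\bfphi\|_4\lesssim\delta^{\frac34},\qquad
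\|\bfphi\|_2\lesssim\delta X^{\frac12}.
\end{equation}

To estimate the time derivative, let $\psi\in W^{1,2}(\Cy)$ and let $\overline\psi$ be its average with the
weight $\omega$. Then $\int f\psi\dx=\int\vr\,\omega(\psi-\overline\psi)\dx$. Since $\vr$ is bounded, we have
$\vr\vu\in L^2$, so the function $\omega(\psi-\overline\psi)\in W^{1,2}(\Omega)$ is admissible in the equation of
continuity. Using \eqref{U3} and $\|\psi-\overline\psi\|_2\lesssim\delta\|\Grad\psi\|_2$, we get, for $t_1<t_2$,
\[
\int_{\Cy}\big(f(t_2)-f(t_1)\big)\psi\dx=\int_{t_1}^{t_2}\!\!\int_{\Cy}\vr\vu\cdot\Grad\big(\omega(\psi-\overline\psi)\big)\dx\dt
\lesssim\|\Grad\psi\|_2\int_{t_1}^{t_2}\|\vu\|_2\dt .
\]
By \eqref{U7}, it follows that $\bfphi\in W^{1,2}(0,\tau;L^2)$ and
\begin{equation}\label{U10}
\|\partial_t\bfphi\|_2\lesssim\|\vu\|_2 .
\end{equation}

The field $\bfphi$ is admissible in \eqref{w7}. To see this, shift it upwards by $2h$ and mollify it at the scale
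$h$, first in space and then in time. For small $h$ the result is supported away from both plates. As $h\to0$,
its divergence stays bounded and converges to $f$ in measure, which suffices because $p\in L^1$. The other terms
converge by \eqref{U9}, \eqref{U10}, since $\vr\vu\in L^2_tL^2_x$, $\vr\vu\otimes\vu\in L^1_tL^2_x$, and
$\mathbb{S}\in L^1_tL^{4/3}_x$. We obtain
\begin{equation}\label{U11}
\int_0^\tau\!\!\int_{\Cy}pf\dx\dt=\Big[\int_{\Cy}\vr\vu\cdot\bfphi\dx\Big]_0^\tau
+\int_0^\tau\!\!\int_{\Cy}\Big((\mathbb{S}-\vr\vu\otimes\vu):\Grad\bfphi-\vr\vu\cdot\partial_t\bfphi+g\vr\varphi_3\Big)\dx\dt .
\end{equation}

\medskip\noindent{\bf Step 2: The pressure.}
As $f$ has zero mean, hypothesis \eqref{wA} gives, for a.a.\ $t$,
\[
\int_{\Cy}p(\vr,1)f\dx=\int_{\Cy}\omega\big(p(\vr,1)-p(\ovr,1)\big)(\vr-\ovr)\dx\geq\frac{X}{c}.
\]
By \eqref{wA} and \eqref{w5}, $|p(\vr,\vt)-p(\vr,1)|\lesssim|\Theta|+\Theta^2$. Hence, by \eqref{U5} and the
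boundedness of $f$,
\[
\Big|\int_{\Cy}\big(p(\vr,\vt)-p(\vr,1)\big)f\dx\Big|\lesssim\delta\|\Grad\Theta\|_2X^{\frac12}+\delta^2\|\Grad\Theta\|_2^2 .
\]

\medskip\noindent{\bf Step 3: The remaining terms.}
We use $\vr<\vr_*$ and $|\mathbb{S}|\lesssim\nu(1+|\Theta|)|\Grad\vu|$, together with \eqref{U5}, \eqref{U9},
\eqref{U10}:
\begin{align*}
\int_{\Cy}|\vr\vu\cdot\partial_t\bfphi|\dx&\lesssim\|\vu\|_2^2\lesssim\delta^2\|\Grad\vu\|_2^2,\\
\int_{\Cy}|\vr\vu\otimes\vu:\Grad\bfphi|\dx&\lesssim\|\vu\|_4^2\|\Grad\bfphi\|_2\lesssim\delta^2\|\Grad\vu\|_2^2,\\
\int_{\Cy}|\mathbb{S}:\Grad\bfphi|\dx&\lesssim\nu\|\Grad\vu\|_2\big(\|\Grad\bfphi\|_2+\|\Theta\|_4\|\Grad\bfphi\|_4\big)
\lesssim\nu\|\Grad\vu\|_2\big(X^{\frac12}+\delta\|\Grad\Theta\|_2\big),\\
\int_{\Cy}|g\vr\varphi_3|\dx&\lesssim g\,\delta^{\frac52}X^{\frac12}.
\end{align*}
By \eqref{U9} and \eqref{F14}, the bracket in \eqref{U11} is $O(\sqrt\tau)$, uniformly in $y$. We insert these
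bounds in \eqref{U11} and absorb the factors $X^{1/2}$ by Young's inequality. Since $|\Cy|=\pi\delta^3$, this
proves \eqref{U8}.
\end{proof}

\subsection{The flux carried by the density}

\begin{Lemma}\label{L3}
Under the hypotheses of Theorem \ref{T2}, for $0<\delta\leq1/2$ and a.a.\ $\tau$,
\begin{equation}\label{U12}
|\av{wb(\vr)u_3}|\lesssim(\delta+\nu)U^2+\delta UW+g\delta^{\frac32}U+o(1).
\end{equation}
\end{Lemma}

\begin{proof}
{\bf Step 1: Renormalization.}
The function $b(\vr)=\vr s_G(\vr,1)$ satisfies
\[
b-\vr b'=-\vr^2\partial_\vr s_G(\vr,1)=\Pi(\vr).
\]
It is $C^1$ on $(0,\vr_*]$, and $|b(\vr)|\lesssim\vr(1+|\log\vr|)$. For small $h>0$, let $b_h$ coincide with $b$
on $[h,\vr_*]$ and with the tangent line of $b$ at $h$ on $[0,h]$. Continue $b_h$ beyond $\vr_*$ so that it is
admissible in \eqref{w6}. Then $b_h\to b$ and $b_h-\vr b_h'=\Pi(\max\{\vr,h\})\to\Pi(\vr)$, uniformly on
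$[0,\vr_*]$. Taking $\varphi=\chi(x_3)$ in \eqref{w6} and letting $h\to0$, we obtain
\begin{equation}\label{U13}
\av{wb(\vr)u_3}=\av{\chi\,\Pi(\vr)\Div\vu}+O(1/\tau).
\end{equation}

\medskip\noindent{\bf Step 2: One cell.}
Fix $y$. Since $\vu$ vanishes on the plate, we may write
\begin{equation}\label{U14}
\int_\Omega\omega\,\Pi(\vr)\Div\vu\dx=\int_\Omega\omega\big(\Pi(\vr)-\Pi(\ovr)\big)\Div\vu\dx-\Pi(\ovr)\int_\Omega\vu\cdot\Grad\omega\dx .
\end{equation}
As $\Pi$ is Lipschitz, the first term on the right is $\lesssim X^{1/2}\|\Grad\vu\|_2$ in absolute value.

For the second term, put $m(r)=\Pi(r)/r$ for $r>0$, and $m(0)=0$. By \eqref{wA}, $m$ is bounded. Let $H$ be its
primitive. The equation of continuity gives
\[
\int_\Omega\vr\vu\cdot\Grad\omega\dx=\frac{{\rm d}\ovr}{{\rm d}t}\int_\Omega\omega\dx .
\]
In particular, $\ovr$ is absolutely continuous, and its derivative vanishes a.a.\ on the set $\{\ovr=0\}$.
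Writing $\Pi(\ovr)=m(\ovr)\big(\vr-(\vr-\ovr)\big)$, we deduce
\begin{equation}\label{U15}
\Pi(\ovr)\int_\Omega\vu\cdot\Grad\omega\dx=\frac{{\rm d}H(\ovr)}{{\rm d}t}\int_\Omega\omega\dx
-m(\ovr)\int_\Omega(\vr-\ovr)\,\vu\cdot\Grad\omega\dx .
\end{equation}
By \eqref{U3} and \eqref{U5}, the last term is $\lesssim\delta^{-1}X^{1/2}\|\vu\|_2\lesssim X^{1/2}\|\Grad\vu\|_2$
in absolute value. The function $H$ is bounded on $[0,\vr_*]$. Thus \eqref{U14}, \eqref{U15} yield
\begin{equation}\label{U16}
\Big|\int_0^\tau\!\!\int_\Omega\omega_y\Pi(\vr)\Div\vu\dx\dt\Big|\lesssim\int_0^\tau X_y^{\frac12}\|\Grad\vu\|_{L^2(\Cy)}\dt+\delta^3 .
\end{equation}

\medskip\noindent{\bf Step 3: Averaging over the cells.}
Set
\[
Y^2=\frac{1}{\tau L^2\delta^2}\int_{\mathbb{T}^2}\int_0^\tau X_y\dt\,{\rm d}y .
\]
We integrate \eqref{U16} and \eqref{U8} with respect to $y$ and divide by $\tau L^2\delta^2$. By \eqref{U4} and
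the Cauchy--Schwarz inequality,
\[
|\av{\chi\,\Pi(\vr)\Div\vu}|\lesssim YU+O(1/\tau),\qquad
Y^2\lesssim(\delta^2+\nu^2)U^2+\delta^2W^2+g^2\delta^3+o(1).
\]
Since $U=O(1)$ by \eqref{F14}, these bounds and \eqref{U13} imply \eqref{U12}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{F10} and \eqref{F3},
\[
|\av{wRu_3}|\lesssim\delta UW,\qquad a|\av{wu_3}|\lesssim a\delta^{\frac12}U .
\]
We add these bounds to \eqref{F8} and \eqref{U12}, and use $\delta\leq1$, to obtain
\begin{equation}\label{U17}
J_\delta\lesssim\Big(1+\frac{(a+g)\delta}{\sqrt{\nu k}}\Big)\Big(\frac{k\Sigma}{\delta}\Big)^{\frac12}
+\Big(\frac{\delta}{\sqrt{\nu k}}+\frac{\delta}{\nu}+1\Big)\Sigma+o(1).
\end{equation}
Take $\delta=\gamma/N_2$ with $\gamma\in(0,1/2]$. Then each of the numbers $(a+g)\delta/\sqrt{\nu k}$,
$\ep\delta/\sqrt{\nu k}$, $\ep\delta/\nu$ is at most $\gamma$. Hence \eqref{U17} gives
\begin{equation}\label{U18}
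\ep J_\delta\leq C_2\,\ep\Big(\frac{k\Sigma}{\delta}\Big)^{\frac12}+C_2(\gamma+\ep)\Sigma+o(1),
\end{equation}
with $C_2\lesssim1$ independent of $\gamma$. Fix $\gamma\approx1$ so that $C_2\gamma\leq c_0/4$.

Suppose first that $\ep\leq\gamma$. Inserting \eqref{U18} in \eqref{F6}, we get
\[
\Sigma\lesssim\frac{\ep^2k}{\delta}+o(1).
\]
Then \eqref{U18} yields $J_\delta\lesssim\ep k/\delta+o(1)$. By \eqref{F7} and $J_0\approx\ep k$, we conclude that
$\Nu\lesssim1/\delta\approx N_2$.

If $\ep>\gamma$, then $N_1=1+(\nu k)^{-1/2}\leq N_2/\gamma$, and \eqref{U1} follows from Theorem \ref{T1}.

Finally, for $g\approx\ep$ we have $\ep/\sqrt{\nu k}\approx\Ra^{1/2}$ and $\ep/\nu\approx\Pra^{-1/2}\Ra^{1/2}$,
which gives \eqref{U2}. \qed

\section{Concluding discussion, applications}
\label{C}

\subsection{The heat flux through the plate}
\label{CN}

Consider a global classical solution. Let
\[
Q(\tau)=\frac1{\tau L^2}\int_0^\tau\!\!\int_{\mathbb{T}^2}q_3(t,x_h,0)\,{\rm d}x_h\dt,\qquad
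Q_0=k\int_{1-\ep}^1\kappa(z)\,{\rm d}z
\]
be the mean heat input and its value for pure conduction. We multiply \eqref{i3} by $1-x_3$ and integrate. Since
$\sigma\geq0$, and $j=q_3$ on the lower plate,
\[
Q(\tau)\leq\av{j}+\frac1{\tau L^2}\Big[\int_\Omega(1-x_3)\vr s\dx\Big]_0^\tau .
\]
Applying \eqref{w3} with a constant temperature $\Lambda>1$, we get
\[
(\Lambda-\tvt_0)\vr s\leq\vr e-\tvt_0\vr s+C(\Lambda)(1+\vr).
\]
Hence $L^{-2}\int_\Omega(\vr s)^+(\tau,\cdot)\dx\leq\mathcal{F}(\tau)/(\Lambda-1)+O(1)$. By \eqref{F14}, and since
$\Lambda$ is arbitrary, this integral is $o(\tau)$. As $Q_0\geq(1-\ep)J_0$, we conclude
\[
\limsup_{\tau\to\infty}\frac{Q(\tau)}{Q_0}\leq\frac{\Nu}{1-\ep}.
\]
Thus Theorems \ref{T1} and \ref{T2} also bound the usual Nusselt number.

\subsection{The low Mach number regime}

Put $\nu=\ep\nu'$, $k=\ep k'$, $g=\ep g'$, and rescale $\vu=\ep\vu'$, $t=t'/\ep$. The system then has Mach number
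$\ep$ and Froude number of order $\sqrt\ep$. This is the scaling in which Bella, Feireisl, and Oschmann \cite{BFO}
derived an Oberbeck--Boussinesq system, and $\Ra=g'/(\nu'k')$ does not depend on $\ep$. For fluids of class (A)
with $a\lesssim\ep$, Theorem \ref{T2} gives
\[
\Nu\lesssim1+\frac{1+g'}{\sqrt{\nu'k'}}+\frac1{\nu'}\qquad\mbox{for all }\ 0<\ep\leq\ep_* .
\]
The initial data need not be prepared in any way, and no relation between $\ep$ and $\Ra$ is required.

The second inequality in \eqref{U1} controls the Reynolds number
${\rm Re}=\nu^{-1}\limsup_{\tau\to\infty}\av{|\vu|^2}^{1/2}$. If $g\approx\ep$, $a\lesssim\ep$, $\Pra\gtrsim1$ and
$\Ra\geq1$, then Poincar\'e's inequality yields
\[
{\rm Re}\lesssim\Pra^{-1}\Ra^{\frac34}.
\]

\subsection{Rotating magnetoconvection}

Consider the magnetohydrodynamic system of \cite{BF} in the layer $\Omega$, with the Coriolis force included and
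the centrifugal force neglected. Let the magnetic boundary data be those of a constant imposed field $\vB_0$.
With this extension of the data, the ballistic energy inequality of \cite[Definition 2.1]{BF} takes the form
\eqref{w8} with two changes. The term $\frac12|\vB-\vB_0|^2$ is added to the energy, and the term
$\zeta(\vt)|{\bf curl}_x\vB|^2/\vt$ is added to $\sigma$.

Both terms are non--negative, and the proof of Theorem \ref{T1} makes no use of the momentum equation. Keeping the
Ohmic term on the left--hand side of \eqref{F6} and \eqref{F13}, we obtain the following result.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}\label{T3}{\bf [Rotating magnetoconvection]}

Under the constitutive hypotheses of Theorem \ref{T1}, every global weak solution of the magnetohydrodynamic
problem described above satisfies \eqref{F1} and
\[
\limsup_{\tau\to\infty}\av{\frac{\zeta(\vt)}{\vt}|{\bf curl}_x\vB|^2}\lesssim\ep^2kN_1 .
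\]
The constants do not depend on the imposed field, the rotation vector, or the magnetic diffusivity $\zeta$.
\end{Theorem}
\end{mdframed}

\subsection{Cases left open}

The uncorrected perfect gas $p_G=\vr\vt$ satisfies \eqref{wA} on every bounded range of densities. Theorems
\ref{T1} and \ref{T2} therefore apply to those of its solutions whose density stays below some $\vr_*$, with
constants depending on $\vr_*$. We do not obtain an unconditional bound for this gas. For the Fermi gas without a
hard--sphere pressure, our unconditional exponent is $3/4$, and we do not know whether it can be lowered to $1/2$.

In class (A), the exponent $1/2$ holds for all fixed $g,\ep>0$ and all Prandtl numbers. The uniform bound
\eqref{U1}, however, is weaker than the Boussinesq bound when $g\ll\ep$, $\Pra\ll1$, or $a\gg\ep$. In the first of
these regimes the loss comes from \eqref{F6}, which limits the dissipation by the Carnot factor $\ep$ and not by
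$g$. Removing it would require a separate bound on the work done by pressure fluctuations.

\end{document}
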